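\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cXa}{\mathcal{X}_a}
\newcommand{\HTG}{\mathrm{HTG}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the classification of cubic factor-invariant graphs of alternating cycle quotient type}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
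\end{center}
\medskip

\hrule
\begin{abstract}
Alspach and \v Sparl classified the cubic graphs having a $2$-factor of alternating cycle quotient type that is preserved by a vertex-transitive group, and determined when the full automorphism group preserves it. We give a shorter proof of both theorems, which is self-contained and uses no computer. The main step shows that every automorphism maps the cycles of the $2$-factor to cycles along which a natural $3$-edge-coloring has period $2$ or $4$. This treats the honeycomb toroidal graphs and the other infinite families of exceptions together. The two sporadic exceptions are explained as covers of the dodecahedron.
\end{abstract}
\hrule

\section{Introduction}

Every graph considered here is finite, simple and connected. The terminology of this section is made precise in Sections~\ref{sec:prelim} and~\ref{sec:graphs}.

We are concerned with the following problem, which grew out of a question of Mohar (see~\cite{AKK,AS}).

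\begin{problem}
\label{pro:main}
Describe the cubic graphs $\G$ having a $2$-factor $\cC$ that is preserved by a vertex-transitive group of automorphisms, and decide when $\cC$ is preserved by $\Aut(\G)$.
\end{problem}

The $\Aut(\G)$-invariant $2$-factors with one cycle were determined in~\cite{AKK}, and those with two cycles in~\cite{ADKS}. Alspach and \v Sparl~\cite{AS} solved both parts of the problem for $2$-factors of alternating cycle quotient type, which may have any number $m\geq 3$ of cycles. The graphs that occur are the honeycomb toroidal graphs and certain graphs $\cXa(m,n,k,\ell)$. Most of their work goes into the second part. They sort the $10$-cycles into six kinds and count them, settle five graphs with {\sc Magma}, check edge by edge that two piecewise defined maps are automorphisms, and quote~\cite{Spa} for the honeycomb toroidal graphs.

The aim of this paper is to give a simpler proof of their two main results, \cite[Theorems~6.2 and~7.13]{AS} (see Theorems~\ref{the:VT} and~\ref{the:main}). There are three main simplifications.
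\begin{itemize}
\itemsep=0pt
\item We read off the parameter $k$ from a cyclic normal subgroup before labeling any vertex. One labeling lemma then gives the normal form, the isomorphisms and the criterion for vertex transitivity.
\item All infinite families of exceptions, including the honeycomb toroidal ones, come from permuting the generators of one group. Their arithmetic conditions are obtained by testing three words.
\item Unless the cycles of $\cC$ have length $4$, $6$, $10$, $16$ or $20$, we count no cycles and only ask whether a given path lies on a short cycle. The $10$-cycles that wind around the quotient, which cause most of the cases in~\cite{AS}, never have to be enumerated.
\end{itemize}

No result of the cited papers is assumed, but several ideas are borrowed. The graphs and the automorphisms $\rho$ and $\beta$ below are from~\cite{AS}. Section~\ref{sec:VT} is close in spirit to Maru\v si\v c's treatment of tightly attached graphs~\cite{Mar}. For honeycomb toroidal graphs, the edge-coloring comes from the Cayley graph description in~\cite{AD}. For the same graphs, the calculation in Proposition~\ref{pro:color} and the use of the hexagon through a $3$-colored path are due to \v Sparl~\cite{Spa}; we extend both to certain double covers. Separating orbits by counting short cycles is the method of~\cite{FGW}. Proposition~\ref{pro:sporadic} uses the standard lifting argument (see~\cite{MNS}) for covers of the kind studied in~\cite{JS}.

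\section{Preliminaries}
\label{sec:prelim}

Let $\G$ be a cubic graph with a $2$-factor $\cC=\{C_i \colon i\in\ZZ_m\}$, where $m\geq 3$. The edges outside $\cC$ are called {\em links}, and $v^*$ is the other end of the link at $v$. We say that $\G$ is of {\em alternating cycle quotient type} with respect to $\cC$ if the links along each $C_i$ lead alternately to $C_{i+1}$ and to $C_{i-1}$. This divides the vertices of $C_i$ into two {\em halves}, and all the $C_i$ have the same even length $n$. We assume this setting throughout, and write $A$ for the group of all automorphisms of $\G$ preserving $\cC$.

As in the proofs in~\cite{AS}, an isomorphism $\cong$ between two such graphs is understood to match their $2$-factors. Equalities involving the parameters $k$ and $\ell$ are read in $\ZZ_n$, and $k\neq\pm1$ means that $k$ is neither $1$ nor $-1$.

\begin{lemma}
\label{le:rot}
Let $n\geq 6$. An element of $A$ fixing some $C_i$ pointwise is trivial. If $\rho\in A$ rotates some $C_i$ by two steps, then $\rho$ acts on every cycle of $\cC$ as a rotation of order $n/2$.
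\end{lemma}

\begin{proof}
An element of $A$ preserving the halves of $C_i$ also preserves those of $C_{i+1}$, and acts in the same way on the two halves matched by links. A symmetry of an $n$-cycle fixing $n/2\geq 3$ vertices is trivial. A symmetry permuting a half in a single cycle has order at least $3$, and so is a rotation of order $n/2$. Both claims follow by passing from each cycle to the next.
\end{proof}

\section{The graphs $\cXa(m,n,k,\ell)$}
\label{sec:graphs}

\begin{construction}
\label{cons}
Let $m\geq 3$, let $n\geq 4$ be even, let $\ell\equiv m \pmod 2$, and let $k$ be coprime to $n$, with $k=1$ if $m$ is odd. Put $k_i=1$ for even $i$ and $k_i=k$ for odd $i$. The graph $\cXa(m,n,k,\ell)$ has vertices $u_{i,j}$, where $i\in\ZZ$ and $j\in\ZZ_n$, subject to the identification
$$u_{i+m,j}=u_{i,j+\ell}.$$
The cycle $C_i$ consists of the edges $u_{i,j}u_{i,j+k_i}$, and the links are the edges $u_{i,j}u_{i+1,j}$ with $i+j$ even. The {\em honeycomb toroidal graph} $\HTG(m,n,\ell)$ is $\cXa(m,n,1,\ell)$.
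\end{construction}

We call $u_{i,j}$ {\em even} or {\em odd} according to the parity of $i+j$. This is a bipartition. We also write $\kappa_i=k_1+\dots+k_i$.

\begin{lemma}
\label{le:label}
Let $\G$ be as in Section~\ref{sec:prelim} and $k$ as in Construction~\ref{cons}. Suppose that $\rho\in A$ has order $n/2$, and that each $C_i$ is oriented so that $\rho^{k_i}$ moves its vertices two steps forward. Take $v_0\in C_0$ with $v_0^*\in C_1$, and let $v_{i+1}$ be the forward neighbor of $v_i^*$. Then $v_m=\rho^h(v_0)$ for a unique $h\in\ZZ_{n/2}$, and
$$\G\cong\cXa(m,n,k,\ell),\quad\text{where}\quad \ell=2h-\kappa_m,$$
by an isomorphism taking $v_0$ to $u_{0,0}$.
\end{lemma}

\begin{proof}
The group $\la\rho\ra=\la\rho^{k_i}\ra$ acts regularly on each half of each $C_i$. Since $v_m$ and $v_0$ lie in the same half, $h$ exists and is unique. For the same reason the rules
$$\rho^t(v_i)\mapsto u_{i,\kappa_i+2t},\qquad \rho^t(v_i^*)\mapsto u_{i+1,\kappa_i+2t}\qquad (0\leq i<m)$$
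define a bijection. By the choice of $\ell$ the first rule also holds for $i=m$. The neighbors of $\rho^t(v_i^*)$ are $\rho^t(v_i)$, $\rho^t(v_{i+1})$ and $\rho^{t-k_{i+1}}(v_{i+1})$. With $j=\kappa_i+2t$, they are mapped to the neighbors $u_{i,j}$ and $u_{i+1,j\pm k_{i+1}}$ of $u_{i+1,j}$, and the link is mapped to the link.
\end{proof}

The graph $\cXa(m,n,k,\ell)$ itself satisfies these hypotheses with $\rho(u_{i,j})=u_{i,j+2}$, with $C_i$ oriented from $u_{i,j}$ to $u_{i,j+k_i}$, and with $v_i=u_{i,\kappa_i}$. For this graph $\rho$ and $h$ always refer to these choices, so that
\begin{equation}
\label{eq:h}
2h=\ell+\kappa_m.
\end{equation}

\begin{corollary}
\label{cor:equiv}
Up to isomorphism, $\cXa(m,n,k,\ell)$ is unchanged when $(k,\ell)$ is replaced by $(k,-\ell)$, by $(-k,\ell)$ if $m$ is even, or by $(k+n/2,\ell+mn/4)$ if $m$ is even and $4\mid n$.
\end{corollary}

\begin{proof}
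For the first replacement use $u_{i,j}\mapsto u_{i,-j}$. The second gives the same graph. For the third apply Lemma~\ref{le:label} with $k+n/2$ in place of $k$. This keeps $h$ and changes $\kappa_m$ by $mn/4=-mn/4$.
\end{proof}

Quadruples $(m,n,k,\ell)$ related by a sequence of these replacements are called {\em equivalent}. These are exactly the isomorphisms allowed in the statement of~\cite[Theorem~7.13]{AS}.

\section{Vertex transitivity}
\label{sec:VT}

\begin{proposition}
\label{pro:form}
If $A$ is vertex-transitive, then $\G\cong\cXa(m,n,k,\ell)$, where either $k=1$, or $m$ is even, $2k\neq\pm2$ and $2k^2=\pm2$.
\end{proposition}

\begin{proof}
If $n=4$, the half-turn of all the cycles $C_i$ is an automorphism, and Lemma~\ref{le:label} applies with $k=1$. Let $n\geq 6$, and take two elements of $A$ mapping a vertex of $C_0$ to its two neighbors on $C_0$. Either one of them is a rotation of $C_0$ or both are reflections. So a square or their product is an element $\rho$ rotating $C_0$ by two steps.

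By Lemma~\ref{le:rot}, the elements of $A$ rotating $C_i$ by two steps are $\rho^{\pm r_i}$ for some unit $r_i$ of $\ZZ_{n/2}$, with $r_0=1$. Hence each $\alpha\in A$ conjugates $\rho$ to a power $\rho^\mu$, and $\mu r_i=\pm r_j$ whenever $\alpha(C_i)=C_j$.

If $\alpha$ maps a vertex of $C_i$ to a neighbor on $C_i$, then it preserves $C_i$ and swaps $C_{i-1}$ with $C_{i+1}$. Thus $\mu=\pm1$ and $r_{i+1}=\pm r_{i-1}$. If $\alpha$ maps $v\in C_0$ to $v^*\in C_1$, then it swaps $C_0$ with $C_1$. Thus $\mu=\pm r_1$ and $r_1^2=\pm1$. Now put $k=1$ if $r_1=\pm1$, which is forced when $m$ is odd. Otherwise let $k$ be an odd integer congruent to $r_1$ modulo $n/2$. Then $\rho^{k_i}$ rotates $C_i$ by two steps for every $i$, and Lemma~\ref{le:label} applies.
\end{proof}

\begin{proposition}
\label{pro:VT}
Let $\G=\cXa(m,n,k,\ell)$. If $k=1$, then $A$ is vertex-transitive. If $m$ is even, $n\geq 6$ and $2k^2=2\delta$ with $\delta=\pm1$, then $A$ is vertex-transitive if and only if
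\begin{equation}
\label{eq:VT}
k\ell+\tfrac m2(k^2-\delta)=\pm\ell.
\end{equation}
\end{proposition}

\begin{proof}
The maps $\rho$ and $\beta\colon u_{i,j}\mapsto u_{-i,1-j}$ generate a subgroup of $A$ that is transitive on $C_0$. If $k=1$, then $A$ also contains $u_{i,j}\mapsto u_{i+1,j+1}$, which proves the first claim. If $m$ is even, then $A$ contains $u_{i,j}\mapsto u_{i+2,j}$, and so $A$ is vertex-transitive if and only if some $\alpha\in A$ maps $u_{0,0}$ to $u_{1,1}$.

For $\varepsilon=\pm1$, apply Lemma~\ref{le:label} with $C_{i+1}$, $\rho^{\varepsilon k}$ and $u_{1,1}$ in the roles of $C_i$, $\rho$ and $v_0$, and call the resulting exponent $h_\varepsilon$. If $h_\varepsilon=h$, the lemma yields such an $\alpha$. Conversely, by Lemma~\ref{le:rot} any such $\alpha$ conjugates $\rho$ to one of the $\rho^{\varepsilon k}$. It then carries the old orientations and the old sequence $(v_i)$ to the new ones, and so $h_\varepsilon=h$.

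A new forward step adds $\varepsilon k$ to the second index on cycles of odd index, and $\varepsilon\delta$ on those of even index. The new sequence therefore ends at $u_{1,1+\ell+\varepsilon(m/2)(k+\delta)}$. By~\eqref{eq:h}, the equality $h_\varepsilon=h$ thus reads
$$\ell+\varepsilon\tfrac m2(k+\delta)=\varepsilon k\left(\ell+\tfrac m2(k+1)\right),$$
which is~\eqref{eq:VT} with the sign $\varepsilon$.
\end{proof}

\begin{theorem}[Alspach and \v Sparl]
\label{the:VT}
Let $\G$ be a cubic graph of alternating cycle quotient type with respect to a $2$-factor $\cC$ with $m$ cycles of length $n$. Some vertex-transitive subgroup of $\Aut(\G)$ preserves $\cC$ if and only if either
\begin{itemize}
\itemsep=0pt
\item[(i)] $\G\cong\HTG(m,n,\ell)$ for some $\ell\equiv m\pmod 2$, or
\item[(ii)] $\G\cong\cXa(m,n,k,\ell)$ with $m$ and $\ell$ even, $k$ odd, $2k\neq\pm2$, $2k^2=\pm2$, and one of the following:
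\begin{itemize}
\itemsep=0pt
\item[$\bullet$] $\ell k=\pm\ell$, and $k^2=\pm1$ or $4\mid m$;
\item[$\bullet$] $\ell k=n/2\pm\ell$, $k^2=n/2\pm1$ and $m\equiv2\pmod4$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{pro:form} and~\ref{pro:VT}. The term $\frac m2(k^2-\delta)$ equals $n/2$ if $m\equiv 2\pmod 4$ and $k^2=n/2+\delta$, and it equals $0$ otherwise.
\end{proof}

By Proposition~\ref{pro:VT} and Corollary~\ref{cor:equiv}, the conditions in (ii) are preserved under equivalence.

\section{Constructing additional automorphisms}
\label{sec:construct}

With two exceptions, the graphs for which $\cC$ is not $\Aut(\G)$-invariant will turn out to have the following form.

\begin{assumption}
\label{ass}
$\G=\cXa(m,n,k,\ell)$ with $k=1+d$, where either $d=0$, or $m$ is even, $8\mid n$ and $d=n/4$.
\end{assumption}

For each even vertex $u_{i,j}$ of such a graph, give its edges to $u_{i,j+k_i}$, $u_{i,j-k_i}$ and $u_{i+1,j}$ the colors $a$, $b$ and $c$, respectively. This is a proper edge-coloring. The isomorphism $u_{i,j}\mapsto u_{i,-j}$, which changes the sign of $\ell$, interchanges $a$ and $b$.

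For a word $W$ in the colors, let $vW$ be the end of the walk that starts at $v$ and follows $W$. The word $(abc)^2$ takes two steps along one cycle of $\cC$, then two steps in the opposite direction along an adjacent one, and returns to the first cycle. It changes the second index by $\pm(2k-2)=2d$, and so acts as $\rho^d$. Since $\rho^d$ preserves the colors and $\rho^{2d}=1$, the group
$$E=\la a,b,c,z \mid a^2=b^2=c^2=z^2=1,\ z \text{ is central},\ (abc)^2=z\ra$$
acts transitively on the vertices, with $z$ acting as $\rho^d$.

From now on $p,q,r$ denote the three colors in any order. Conjugating and inverting the last relation gives $(pqr)^2=z$. Hence every permutation of the colors induces an automorphism of $E$ fixing $z$, and
\begin{equation}
\label{eq:rel}
r(pq)r=qpz,\qquad (pqpqr)^2=1.
\end{equation}
The words of even length form the subgroup generated by $x=ab$ and $y=cb$, and $xy=yxz$. Modulo $z$ this subgroup is abelian, and by~\eqref{eq:rel} conjugation by any color inverts it.

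The next result involves the conditions
\begin{itemize}
\itemsep=0pt
\item[(H1)] $\gcd(\ell+m,n)=2m$ and $2mn\mid \ell^2+2m\ell-3m^2$;
\item[(H2)] $\gcd(\ell-m,n)=2m$ and $2mn\mid \ell^2-2m\ell-3m^2$;
\item[(H3)] $\gcd(\ell+m,n)=\gcd(\ell-m,n)=2m$ and $2mn\mid \ell^2+3m^2$.
\end{itemize}
We also say that $(m,n,k,\ell)$ satisfies (X1) or (X2) if it equals $(2m_0,\,8m_0n_0,\,2m_0n_0+1,\,2m_0\ell_0)$ for integers $m_0\geq2$, $n_0\geq1$ and $0\leq\ell_0<4n_0$ such that, respectively,
\begin{itemize}
\itemsep=0pt
\item[(X1)] $8n_0\mid(m_0n_0+\ell_0-1)(m_0n_0+\ell_0+3)$;
\item[(X2)] $m_0$ and $n_0$ are odd, $\ell_0$ is even, $4\mid m_0n_0+\ell_0-1$ and $n_0\mid \ell_0^2+3$.
\end{itemize}

\begin{proposition}
\label{pro:color}
Under Assumption~\ref{ass} the following are equivalent.
\begin{itemize}
\itemsep=0pt
\item[(i)] Some automorphism fixes $u_{0,0}$, permutes the color classes and moves the class of $c$.
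\item[(ii)] After replacing $\ell$ by $-\ell$ if necessary, $m$ divides $n/2$, $d$ and $h$, the number $s=h/m$ is odd if $d\neq0$, and with $N=n/(2m)$ we have
$$s^2\equiv1\pmod N\qquad\text{or}\qquad s^2-s+1\equiv d/2\pmod N.$$
\item[(iii)] Either $d=0$ and one of {\rm (H1)--(H3)} holds, or $d\neq0$ and one of $(m,n,k,\pm\ell)$ satisfies {\rm (X1)} or {\rm (X2)}.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K$ be the stabilizer of $u_{0,0}$ in $E$. It consists of words of even length. We have $u_{0,0}x^i=u_{0,2i}$. On even vertices, $y$ increases the first index by $1$ and $y^m$ acts as $\rho^h$. Therefore
\begin{equation}
\label{eq:K}
x^iy^jz^t\in K\iff m\mid j\ \text{ and }\ i+hj/m+dt\equiv0\pmod{n/2}.
\end{equation}
It follows that $K=\la x^{n/2},\,x^dz,\,y^mx^{-h}\ra$, because the last two generators reduce any element of $K$ to a power of $x$.

An automorphism fixing $u_{0,0}$ and inducing a permutation $\sigma$ of the colors must be the map $u_{0,0}W\mapsto u_{0,0}\sigma(W)$. This map is well defined exactly when $\sigma(K)\subseteq K$. In that case it is onto and preserves adjacency, so it is an automorphism. Up to inverting $\sigma$ and changing the sign of $\ell$, two permutations move $c$. They act as follows.
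$$
\begin{array}{c||c|c||c|c|c}
\sigma & x & y & x^{n/2} & x^dz & y^mx^{-h}\\ \hline
a\leftrightarrow c & y & x & y^{n/2} & y^dz & x^my^{-h}\\
a\mapsto b\mapsto c\mapsto a & y^{-1} & xy^{-1} & y^{-n/2} & y^{-d}z & x^my^{h-m}z^{m(m-1)/2}
\end{array}
$$
By~\eqref{eq:K}, the last three entries of either row can all lie in $K$ only if $m$ divides $n/2$, $d$ and $h$. Assume this. Then $y^{\pm n/2}\in K$, while $y^{\pm d}z\in K$ if and only if $d=0$ or $s$ is odd. The last column gives
$$1-s^2\equiv0\pmod N\qquad\text{and}\qquad 1+s(s-1)+(m-1)d/2\equiv0\pmod N,$$
respectively. Since $md/2$ is $0$ or $(m/2)^2N$, this proves that (i) and (ii) are equivalent.

Condition (iii) restates (ii). If $d=0$, both require $n=2mN$ and $\ell=(2s-1)m$ for integers $N$ and $s$. Then, as integers,
$$2mn=4m^2N,\qquad \ell^2+2m\ell-3m^2=4m^2(s^2-1),\qquad \ell^2+3m^2=4m^2(s^2-s+1).$$
The first congruence in (ii) makes $s$ coprime to $N$, and the second makes $s(s-1)$ coprime to $N$. They are thus equivalent to (H1) and (H3). Changing the sign of $\ell$ swaps (H1) with (H2) and preserves (H3).

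If $d\neq0$, the divisibility conditions say that $m=2m_0$, $d=mn_0$, $N=2n_0$, $\ell=m\ell_0$ and $m_0n_0+\ell_0+1=2s$ for an integer $s$. The first congruence forces $s$ to be odd and reads $8n_0\mid(2s-2)(2s+2)$, which is (X1). Since $s^2-s+1$ is odd, the second says that $m_0n_0$ is odd and that $n_0$ divides $4(s^2-s+1)=(m_0n_0+\ell_0)^2+3$. Together with $s$ being odd, this is (X2).
\end{proof}

We will need one special case of Assumption~\ref{ass}, in which $2h=4k+4=8$ and so $s=1$:
\begin{equation}
\label{eq:special}
\text{if } m=4,\ 4\mid d,\ d\neq 0 \text{ and } \ell=2k+2, \text{ then the conditions of Proposition~\ref{pro:color} hold.}
\end{equation}

\begin{proposition}
\label{pro:sporadic}
For $\G=\cXa(4,10,3,0)$ and for $\G=\cXa(4,20,3,10)$, the $2$-factor $\cC$ is not $\Aut(\G)$-invariant.
\end{proposition}

\begin{proof}
In both graphs $u_{i+4,j}=u_{i,j+10}$ and $20=0$. So $\tau(u_{i,j})=u_{2-i,j+5}$ defines an automorphism, and $\la\tau\ra$ is semiregular of order $n/5$. In the quotient $D=\G/\la\tau\ra$ the cycles $C_0$ and $C_2$ become one $10$-cycle, whose vertices are joined alternately to the pentagons arising from $C_1$ and $C_{-1}$. Thus $\G$ covers $D$, and $D$ is the dodecahedron. Its twelve faces are the images of the paths
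$$
\begin{array}{ll}
(u_{0,j},u_{0,j+1},u_{0,j+2},u_{1,j+2},u_{1,j+5},u_{2,j+5}), & j \text{ even},\\
(u_{0,j},u_{0,j-1},u_{0,j-2},u_{-1,j-2},u_{-1,j-5},u_{-2,j-5}), & j\text{ odd},\\
(u_{1,0},u_{1,-3},\ldots,u_{1,-15})\quad\text{and}\quad (u_{-1,0},u_{-1,3},\ldots,u_{-1,15}).
\end{array}
$$
These faces traverse each edge of $D$ once in each direction, so they are coherently oriented. Each listed path leads from a vertex $v$ to $\tau(v)$.

For a closed walk $W$ of $D$, let $\lambda(W)\in\la\tau\ra$ map the start of a lift of $W$ to its end. As $\la\tau\ra$ is abelian, $\lambda$ is a well-defined homomorphism on the integral cycle space of $D$. This space is generated by the oriented faces, and $\lambda$ has the value $\tau$ on each of them. Hence $\lambda$ is invariant under the rotation $\varphi$ of order $3$ about the image of $u_{0,0}$.

Given a vertex $v$ of $\G$, take a walk from $u_{0,0}$ to $v$, project it, apply $\varphi$, and lift the result from $u_{0,0}$. By the invariance of $\lambda$, the endpoint depends only on $v$. The resulting map preserves adjacency, and $\varphi^{-1}$ gives its inverse. It is thus an automorphism cyclically permuting the three edges at $u_{0,0}$.
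\end{proof}

\section{Excluding additional automorphisms}
\label{sec:exclude}

Throughout this section $\G=\cXa(m,n,k,\ell)$ is one of the graphs in Theorem~\ref{the:VT}, with $k=1$ in case (i). The links on a cycle cut it into paths, called its {\em segments}. The cyclic sequence of their lengths is the {\em shape} of the cycle.

\begin{lemma}
\label{le:shape}
Let $Z\notin\cC$ be a cycle of length at most $6$, or of length at most $10$ if $m$ is even. Then one of the following holds:
\begin{itemize}
\itemsep=0pt
\item $Z$ has shape $(t,t')$, where $t$ and $t'$ are even and $tk=\pm t'$;
\item $Z$ has shape $(2,1,2,1)$;
\item $m\in\{3,4\}$ and $Z$ has $m$ segments, each of length $1$ or $3$.
\end{itemize}
\end{lemma}

\begin{proof}
The links of $Z$ trace a closed walk in the $m$-cycle $(C_0,\ldots,C_{m-1})$, which turns back precisely at the segments of even length. No two links are adjacent, and their number is even if $m$ is, so this walk has at most four steps. If it never turns back, we are in the third case. Otherwise it has two steps, or it has four and the bound on the length forces the shape $(2,1,2,1)$. With two steps we have $tk_i=\pm t'k_{i+1}$ for some $i$, which gives $tk=\pm t'$ because $2k^2=\pm2$.
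\end{proof}

In particular, for $n\geq6$ the girth is at least $6$, and so a closed walk of length at most $10$ that does not backtrack is a cycle.

Consider a path consisting of two non-links, a link, a non-link and a link, in this order. Continue it by two non-links, a link, a non-link and a link, reversing the earlier changes of the second index. The walk closes up, and for $n\geq 6$ it is a $10$-cycle of shape $(2,1,2,1)$. We call these $10$-cycles {\em generic}. Every path of length $4$ whose second edge is a link lies on one of them.

\begin{proposition}
\label{pro:reduce}
Suppose that $2k\neq\pm2$ and that $\cC$ is not $\Aut(\G)$-invariant. Then, up to equivalence, either $k=3$ and $n\in\{10,16,20\}$, or $k=1+n/4$ with $8\mid n$ and $n\geq24$.
\end{proposition}

\begin{proof}
Since $k$ is a unit with $2k\neq\pm2$, we have $n\geq10$. Some automorphism maps an edge of some $C_i$ to a link. A path of length $4$ in $C_i$ with this edge in second place is mapped into a generic $10$-cycle, and so lies on a $10$-cycle itself. Either this cycle is $C_i$, so that $n=10$ and $k=\pm3$, or by Lemma~\ref{le:shape} it has shape $(2,6)$ or $(4,4)$. Thus $2k=\pm6$ or $4k=\pm4$.

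If $2k=\pm6$, then $18=2k^2=\pm2$. So $n\in\{10,16,20\}$, and we may take $k=3$. Otherwise we may assume that $4k=4$. Then $2(k-1)=n/2$ with $k-1$ even, so $8\mid n$ and we may take $k=1+n/4$. Here $n\neq16$, as $2k\neq-6$.
\end{proof}

We now come to the main step.

\begin{proposition}
\label{pro:period}
Let $\G$ satisfy Assumption~\ref{ass}, with $n\geq8$ if $d=0$ and $n\geq24$ if $d\neq0$. If $\cC$ is not $\Aut(\G)$-invariant, then the conditions of Proposition~\ref{pro:color} hold.
\end{proposition}

\begin{proof}
Put $e=2$ if $d=0$ and $e=4$ otherwise. We first claim that a path of length $e+1$ whose first and last edges have different colors lies on a $(2e+2)$-cycle, obtained by following its word twice. For $e=2$ the word is $pqr$, and $(pqr)^2=z$ acts trivially. For $e=4$ the word is a proper $3$-coloring of a pentagon. It is thus a cyclic shift of some $pqpqr$, and~\eqref{eq:rel} applies.

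On the other hand, no path of length $e+1$ in a cycle $C_i$ lies on a $(2e+2)$-cycle. Indeed, $n>2e+2$, so by Lemma~\ref{le:shape} this would require $e=4$ and $2+n/2=2k=\pm6$, contrary to $n\geq24$.

Since $A$ is vertex-transitive, some $\theta\in\Aut(\G)\setminus A$ fixes $u_{0,0}$. Define the {\em new color} of an edge to be the color of its image under $\theta$. By the two preceding paragraphs,
\begin{center}
{\em the new colors along each $C_i$ repeat with period $e$.}
\end{center}

Let $v_0w_0$ be any link, say $v_0=u_{i,j}$ and $w_0=u_{i',j}$ with $i'=i\pm1$, and let $q$ be its new color. Put $v_t=u_{i,j+tk_i}$ and $w_t=u_{i',j+tk_{i'}}$. Let $T$ and $T'$ be the words of new colors along $(v_0,\ldots,v_e)$ and $(w_0,\ldots,w_e)$. We claim that
\begin{equation}
\label{eq:TT}
T\neq T'.
\end{equation}
Since $ek=e$, the pair $v_ew_e$ is a link, and by periodicity its new color is $q$. If $T=T'$, then $TqT^{-1}q\in\{T^2,T^2z\}$ fixes $\theta(v_0)$, and hence so does $T^e$. This means that $v_{e^2}=v_0$, which is impossible as $n>e^2$.
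\smallskip

\noindent{\sc Case 1:} each $C_i$ has only two new colors.\\
The two cycles at a link both miss its new color, so all links have the same new color. By~\eqref{eq:TT}, the edges $v_0v_1$ and $w_0w_1$ have different new colors. They also have different original colors, since one of $v_0,w_0$ is even and the other is odd. The correspondence between original and new colors is thus the same on adjacent cycles of $\cC$. Hence $\theta$ permutes the color classes, and it moves that of $c$ because $\theta\notin A$.
\smallskip

\noindent{\sc Case 2:} some $C_i$ has three new colors.\\
Then $e=4$, and we can choose $v_0$ on this cycle so that $T=pqpr$. The links at $v_0$ and $v_2$ have new colors $q$ and $r$. Since $2k=2+n/2$, we have $v_2^*=w_{2+n/2}$. As $4\mid n/2$, the link at $w_2$ has new color $r$ as well. The first and last letters of $T'$ are therefore $p$ and $r$ in some order, and its middle letters are $p$ and $q$. So $T'$ is $pqpr$ or $rpqp$, and~\eqref{eq:TT} gives $T'=rpqp$. Consequently, the path
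$$(v_0,\,v_1,\,v_2,\,w_{2+n/2},\,w_{1+n/2},\,w_{n/2},\,v_{n/2})$$
has the word of new colors $pqrprq$, which equals $(rq)^2z$ by~\eqref{eq:rel}. By periodicity the same word leads from $v_{n/2}$ back to $v_0$. Thus $(rq)^4$ fixes $\theta(v_0)$, and so $\G$ has a cycle of length dividing $8$ with original colors $q$ and $r$.

As $n>8$, one of $q$ and $r$ is $c$. Changing the sign of $\ell$ if necessary, we may assume that the other is $a$. Then $(ca)^4$ fixes some even vertex. But it maps each even vertex $u_{i,j}$ to $u_{i+4,j-2k-2}$, and so $m=4$ and $\ell=2k+2$. Finally, the closed walk $T^{n/4}$ at $\theta(v_0)$ uses $n/4$ links. It crosses all of them in the same direction, since they are four edges apart. Hence $m$ divides $n/4=d$, and~\eqref{eq:special} applies.
\end{proof}

Only five values of $n$ remain.

\begin{proposition}
\label{pro:small}
Suppose that $k=1$ and $n\in\{4,6\}$, or that $k=3$ and $n\in\{10,16,20\}$. If $\cC$ is not $\Aut(\G)$-invariant, then $(m,n,k,\ell)$ is one of $(3,6,1,3)$, $(4,10,3,0)$, $(4,16,3,\pm4)$ and $(4,20,3,10)$.
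\end{proposition}

\begin{proof}
Call a path of length $2$ {\em inner} if it lies in some $C_i$, and {\em outer} if it contains a link. For every quadruple not listed we show that no automorphism maps an inner path to an outer one. This makes $\cC$ invariant.

Suppose that each path of length $t$ in a cycle of $\cC$ is a segment of exactly $\nu_t$ cycles of length $L$. Then an outer path lies on $\sum\nu_t$ cycles of length $L$. An inner path lies on $\sum(t-1)\nu_t$ of them, and on one more if $L=n$. Lemma~\ref{le:shape} gives the following table.
$$
\begin{array}{l||c|l|l|c|c}
\text{case} & L & \text{shapes} & \text{nonzero } \nu_t & \text{inner} & \text{outer}\\ \hline
n=4 & 4 & \text{none} & \text{none} & 1 & 0\\
n=6,\ m\geq4 & 6 & (2,2) & \nu_2=1 & 2 & 1\\
n=10,\ m\geq6 & 8 & (2,4) & \nu_2=\nu_4=1 & 4 & 2\\
n=16,\ m\geq6 & 10 & (2,6),(4,4),(2,1,2,1) & \nu_1=2,\ \nu_2=3,\ \nu_4=\nu_6=1 & 11 & 7\\
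n=20,\ m\geq6 & 10 & (2,6),(2,1,2,1) & \nu_1=2,\ \nu_2=3,\ \nu_6=1 & 8 & 6
\end{array}
$$
For each listed shape $(t,t')$, a segment of length $t$ or $t'$ has exactly one completion to a cycle of that shape. A segment of length $1$ or $2$ has two completions to a generic $10$-cycle. In the last two rows every cycle of shape $(2,1,2,1)$ is generic, because $2k_i$, $4k_{i+1}$ and $2k_i\pm4k_{i+1}$ are nonzero. The two counts differ in every row.

Next let $m=4$ and $k=3$. By~\eqref{eq:VT} we have $4\ell=0$, so the unlisted pairs $(n,\ell)$ are $(16,0)$, $(16,8)$ and $(20,0)$. As $2k\neq\pm4$, all $8$-cycles have shape $(1,1,1,1)$ and contain no inner path. Every outer path lies on such a cycle. Its four non-links can be chosen to change the second index by $\pm(1+3+1+3)$ if $\ell=8$ and by $\pm(1+3-1-3)$ if $\ell=0$, with the sign determined by the given path.

Finally, let $m=3$, $n=6$ and $\ell=\pm1$. The vertices at distance $2$ from $u_{i,j}$ are $u_{i,j\pm2}$ and the four vertices $u_{i\pm1,j\pm1}$. The only other vertices in its bipartition class are $u_{i\pm1,j+3}$. Joining each vertex to these two gives an $\Aut(\G)$-invariant $2$-regular graph, whose paths of length $3$ from $u_{i,j}$ end at $u_{i,j+3\pm\ell}$, that is, at $u_{i,j\pm2}$. So $\Aut(\G)$ preserves the set of pairs of ends of inner paths. Since $\G$ has no $4$-cycles, it preserves the set of inner paths.
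\end{proof}

\begin{theorem}[Alspach and \v Sparl]
\label{the:main}
Let $\G$ be a cubic vertex-transitive graph of alternating cycle quotient type with respect to a $2$-factor $\cC$ with $m$ cycles of length $n$. Then $\cC$ is $\Aut(\G)$-invariant if and only if either
\begin{itemize}
\itemsep=0pt
\item[(i)] $\G\cong\HTG(m,n,\ell)$, where $\ell\equiv m\pmod2$ and none of {\rm (H1)--(H3)} holds, or
\item[(ii)] $\G\cong\cXa(m,n,k,\ell)$, where $(m,n,k,\ell)$ is as in Theorem~\ref{the:VT}(ii) and is not equivalent to $(4,10,3,0)$, to $(4,20,3,10)$, or to a quadruple satisfying {\rm (X1)} or {\rm (X2)}.
\end{itemize}
\end{theorem}

\begin{proof}
If $\cC$ is invariant, then $A=\Aut(\G)$ is vertex-transitive. We may therefore assume that $\G$ is one of the graphs in Theorem~\ref{the:VT}. For the excluded parameters, $\cC$ is not invariant by Corollary~\ref{cor:equiv} and Propositions~\ref{pro:color} and~\ref{pro:sporadic}.

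Conversely, suppose that $\cC$ is not invariant. If $k=1$, then Propositions~\ref{pro:period} and~\ref{pro:small} show that one of (H1)--(H3) holds, since $(3,6,1,3)$ satisfies (H1). Otherwise Proposition~\ref{pro:reduce} gives an equivalent quadruple to which Proposition~\ref{pro:period} or Proposition~\ref{pro:small} applies. The former leads to (X1) or (X2). The latter leads to $(4,10,3,0)$, $(4,20,3,10)$ or $(4,16,3,\pm4)$. The quadruples $(4,16,3,\pm4)$ are equivalent to $(4,16,5,12)$, which satisfies (X1) with $(m_0,n_0,\ell_0)=(2,1,3)$.
\end{proof}

\section{Concluding remarks}

The group $E$ explains why the exceptions in the two parts of Theorem~\ref{the:main} are so similar. If $d\neq0$, the quotient of $\G$ by $\la\rho^d\ra$ is a honeycomb toroidal graph, and $\G$ is a double cover of it in which every hexagonal face lifts to a $12$-cycle. The five conditions (H1)--(H3), (X1) and (X2) are all instances of the two congruences in Proposition~\ref{pro:color}(ii). One of these belongs to a transposition of the colors and the other to a $3$-cycle.

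\end{document}
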